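# Foldy's law at the Minnaert resonance

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the full lossless transmission problem for a liquid containing bubbles of random radii, at a frequency inside the band of their Minnaert resonances. In an infinite medium of small but fixed volume fraction, we prove that the mean Green function exists at real frequency, decays exponentially, and is given to leading order by Foldy's complex wavenumber. For a bounded cloud we prove Foldy's law for the mean scattering matrix, uniformly in the number of bubbles. It follows that the field does not self-average at critical coupling, and that the cloud becomes a sound-soft obstacle at supercritical coupling. The sound-soft limit also holds for identical bubbles, for most detunings on both sides of the resonance.

## 1. Introduction

### 1.1 Previous results

Foldy's formula [12], in the form used by Caflisch et al. [6] and Commander and Prosperetti [8], is the standard description of sound in a bubbly liquid. If some bubbles are resonant, it predicts attenuation even without dissipation. Ryutov [15] recognized this as an analogue of Landau damping. These derivations are formal.

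The rigorous theory is governed by the coupling $Ns/|1-\omega_M^2/\omega^2|$. Here $N$ is the number of bubbles in a fixed domain, $s$ is their size, and $\omega_M$ is the Minnaert frequency.

- Ammari and Zhang [1] derived an effective medium at bounded coupling. They argued that none should be expected at resonance.
- Feppon and Ammari [11] treated independent random centres at bounded coupling. They predicted "solidification" when the coupling diverges.
- Ammari, Challa, Choudhury and Sini [2] proved a sound-soft limit in part of that regime: above resonance, at detuning $s^{h}$ with $h<1/6$, and for a restricted range of $N$.

There are also bounded-coupling results in the time domain [14] and for point interactions [5]. Random dielectric resonators have been homogenized in the presence of dissipation [4]. For periodic crystals, Ammari, Du, Fu, Jing and Melcher obtained band-edge homogenization and a nonresonant sound-soft limit. See the account in [3], which proves localization for the reduced capacitance model.

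To my knowledge, Foldy's formula has not been proved for lossless bubbles inside the resonant band, even in a bounded domain.

### 1.2 The model

Let $k,k_b>0$ be the wavenumbers in the liquid and the gas, and let $\delta$ be the density ratio. The pressure solves

$$-\nabla\cdot(A\nabla u)-(1+i\lambda)\,n\,u=f,\qquad (A,n)=\begin{cases}(1,k^2)&\text{in the liquid},\\ (\delta^{-1},\delta^{-1}k_b^2)&\text{in the bubbles}.\end{cases}\tag{1.1}$$

For $\lambda=0$ this is the transmission problem of [1]. We use $\lambda>0$ only to define the solution $u=G_\lambda f\in H^1(\mathbb R^3)$ in an infinite medium. The radius that resonates at the given frequency is $s=\sqrt{3\delta}/k_b$.

The bubbles are balls $B(y_j,R_j)$ in a region $\Omega$. The centres are deterministic and need not be periodic. We assume that $\Omega$ is partitioned into cells $C_j$ with

$$|C_j|=d^3,\qquad B(y_j,c_0d)\subset C_j\subset B(y_j,d/c_0),$$

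where $c_0>0$ is fixed and may be as small as we like. The radii are

$$R_j=s(1+\sigma t_j),\qquad 0<\sigma\le1 .$$

The $t_j$ are independent, with a fixed density $p\in C^2(\mathbb R)$ supported in $[-\frac12,\frac12]$. We assume $p(0)>0$, so that the frequency lies inside the resonant band. Put

$$\phi=\frac{s^3}{d^3},\qquad \Lambda=\frac{s}{\sigma d^3},\qquad \xi=\Lambda^{-1/2},\qquad \epsilon=\frac d\xi=\Big(\frac{\phi^{1/3}}{\sigma}\Big)^{1/2}.$$

Thus $\phi$ is comparable to the volume fraction, $\Lambda$ is the coupling, and $\xi$ is the screening length. The parameter $\epsilon$ is small when the relative spread $\sigma$ of the radii is much larger than $\phi^{1/3}$.

Let $\alpha_0(z)=z(2+\sigma z)(1+\sigma z)^{-3}$. Foldy's potential and wavenumber are

$$V=\frac{4\pi}{d^3}\,\mathbb E\,\frac{R_j}{1-s^2/R_j^2+i0}=4\pi\Lambda\int\frac{p(t)\,dt}{\alpha_0(t+i0)},\qquad K^2=k^2-V .$$

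We have $|V|\le C\Lambda$ and $\operatorname{Im}V=-2\pi^2p(0)\Lambda$. Write $K=\kappa+i\mu$ with $\kappa,\mu>0$, and let $G_F$ be convolution with $e^{iK|x|}/(4\pi|x|)$.

### 1.3 New results

For the infinite medium we also assume the Gevrey bound

$$\|p^{(m)}\|_\infty\le C_p^{m+1}(m!)^{8/7}\qquad(m\ge0).\tag{1.2}$$

It holds, for example, for any real-analytic density multiplied by a suitable cutoff.

**Theorem 1 (infinite medium).** *Let $\Omega=\mathbb R^3$, assume (1.2), and fix $q\in(0,1)$ and $C_0$. There are $\epsilon_0,C>0$, depending only on $p,c_0,q,C_0$, with the following property. Suppose $\epsilon\le\epsilon_0$ and $k\xi,\,k_b\xi\le C_0$. Let $f,g\in L^2$ be supported in $B(x,\xi)$ and $B(y,\xi)$ respectively, and vanish on the balls $B(y_j,c_0d)$. Then the limit below exists, and*

$$\Big|\lim_{\lambda\downarrow0}\mathbb E\langle G_\lambda f,g\rangle-\langle G_Ff,g\rangle\Big|\le C\epsilon^{1/8}\,\xi^2\,e^{-q\mu|x-y|}\,\|f\|_2\|g\|_2 .$$

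The volume fraction is fixed here, and the estimate holds at all distances. In particular, the mean wave in this lossless medium decays exponentially, at no less than $q$ times Foldy's rate.

Now fix $k$, $k_b$, and a smooth bounded $\Omega$ with connected complement. For $g\in L^2(\mathbb S^2)$, send in the Herglotz wave for which the total field has the asymptotics, in the usual mean sense,

$$u\sim |x|^{-1}\big(e^{-ik|x|}g(\hat x)+e^{ik|x|}(Sg)(\hat x)\big).$$

This defines the unitary scattering matrix $S$ of (1.1) at $\lambda=0$. Let $S_F$ and $u_F$ be the scattering matrix and total field for $-\Delta-k^2+V1_\Omega$. Let $S_D$ be the unitary scattering matrix of the sound-soft obstacle $\Omega$.

**Theorem 2 (bounded cloud).** *Fix $\Lambda_0>0$. For $\epsilon\le\epsilon_0$, and uniformly in $\Lambda\ge\Lambda_0$,*

$$\|\mathbb ES-S_F\|\le C\epsilon^{1/24}.\tag{1.3}$$

*Moreover, for $\|g\|=1$,*

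$$\mathbb E\|Sg-\mathbb ESg\|^2=\frac{2\pi^2p(0)\Lambda}{k}\int_\Omega|u_F|^2+O(\epsilon^{1/24}),\tag{1.4}$$

$$\mathbb E\|Sg-S_Dg\|^2\le C\big(\epsilon^{1/24}+\Lambda^{-1/4}\big).\tag{1.5}$$

If $\epsilon\to0$ with $\Lambda$ fixed, the variance (1.4) stays positive, by unique continuation. So no deterministic medium describes individual realizations, although Foldy's medium describes their mean. If also $\Lambda\to\infty$, a deterministic limit returns by (1.5), even at resonance.

**Theorem 3 (identical bubbles).** *Let $S(t)$ be the scattering matrix when all radii equal $s(1+\sigma t)$. There is $\phi_0>0$ such that, for $\phi\le\phi_0$, every $\sigma\in(0,1]$ and $\|g\|=1$,*

$$\int_{-1/2}^{1/2}\|S(t)g-S_Dg\|^2\,dt\le C\big(\Lambda^{-1/4}+(s/\sigma)^{1/2}\big).$$

Here $\epsilon$ need not be small. The radiative linewidth of one bubble is of order $s$. So solidification holds for most detunings in every window with $s\ll\sigma\ll Ns$, that is, from the linewidth up to the critical scale of [1]. I do not prove it for identical bubbles at one prescribed detuning.

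### 1.4 Method

We move the radii into the complex plane, where the monopole of each bubble absorbs. A shift of $t_j$ by $i\eta$ makes the medium homogenize if $\eta\gg\epsilon^2$. It barely changes the joint law of the radii in a volume $\xi^3$ if $\eta\ll\epsilon^{3/2}$. These requirements are compatible, and we fix

$$\eta=\epsilon^{5/3}.$$

Complex deformation of disorder goes back to Lloyd [13] and Constantinescu, Fröhlich and Spencer [9]. We also use Dyn'kin's almost analytic extensions [10], Agmon-type weights, and the interpolation formula familiar from cluster expansions.

There are two further difficulties. Rare regions contain no resonant bubbles, and a complex radius can make the higher multipoles amplify. Lemmas 3 and 4 are designed to handle both.

## 2. One bubble and one box

Let $r$ be a small fixed multiple of $d$, with $r\le c_0d/2$. Put $B_j=B(y_j,r)$, and let $\langle u\rangle_j$ be the mean of $u$ over $\partial B_j$. The Poincaré and trace inequalities give

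$$\|u-\langle u\rangle_j\|_{L^2(C_j)}\le Cd\,\|\nabla u\|_{L^2(B(y_j,d/c_0))}.\tag{2.1}$$

The balls on the right have bounded overlap.

Define $P:\mathbb R^3\to\mathbb R^3$ to collapse each $B_j$ to $y_j$, to be the identity outside the balls $B(y_j,c_0d)$, and to be radially affine in between. Then $\operatorname{Lip}P=(1-r/(c_0d))^{-1}$. Composing a weight with $P$ makes it constant on each $B_j$.

**Lemma 1.** *Let $s/d$, $kd$ and $k_bd$ be small, and let $0\le\lambda\le s/d$. There are forms*

$$Q_j(z;u,v)=\frac{4\pi\Lambda d^3}{\alpha(z)}\langle u\rangle_j\overline{\langle v\rangle_j}+M_j(z;u,v),$$

*depending only on traces on $\partial B_j$, with $\alpha$ and $M_j$ holomorphic in $|z|<3/5$, such that the following hold.*

*(a) Suppose $f=0$ on every $B_j$ and all $\alpha(t_j)\ne0$. Then (1.1) is equivalent to*

$$\int\big(\nabla u\cdot\nabla\bar v-(1+i\lambda)k^2u\bar v\big)+\sum_jQ_j(z_j;u,v)=\int f\bar v\quad\text{for all }v,\tag{2.2}$$

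*with $z_j=t_j$. Corresponding solutions agree outside the $B_j$. For $\lambda=0$, $\alpha$ has at most one zero in $[-\frac12,\frac12]$.*

*(b) There is $h_0>0$ such that, for $z=t+ih$ with $|t|\le\frac12$ and $0\le h\le h_0$,*

$$\operatorname{Im}\alpha\ge c(h+\lambda),\qquad|\alpha-\alpha_0|\le C(\epsilon^2+k^2d^2),$$

$$|M_j(u,v)|\le C\phi\|\nabla u\|_{L^2(B_j)}\|\nabla v\|_{L^2(B_j)},\qquad|\operatorname{Im}M_j(u,u)|\le C\phi(\sigma h+\lambda)\|\nabla u\|^2_{L^2(B_j)}.$$

*Proof.* Let $Q_j$ be the difference of the Dirichlet-to-Neumann forms of $B_j$ with and without the bubble. Replacing $u$ inside $B_j$ by the bubble-free solution with the same trace gives (2.2), and this step is reversible.

To compute $Q_j$, put $\beta=1+\sigma z$, $R=s\beta$ and $\varpi=1+i\lambda$. Regard $\beta,\varpi$ as complex variables with $|\beta-1|<0.7$ and $|\varpi-1|<\frac12$. The radial solutions of degree $\ell$ in the liquid are

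$$J_\ell(\rho)=\rho^\ell\,{}_0F_1\big(;\ell+\tfrac32;-\tfrac14\varpi k^2\rho^2\big),\qquad L_\ell(\rho)=\rho^{-\ell-1}\,{}_0F_1\big(;\tfrac12-\ell;-\tfrac14\varpi k^2\rho^2\big).$$

Both series equal $1+O(k^2|\rho|^2)$ uniformly in $\ell$, and $\rho^2(J_\ell'L_\ell-J_\ell L_\ell')=2\ell+1$.

Let $J^b_\ell$ be $J_\ell$ with $k_b$ in place of $k$. The transmission conditions select $J_\ell-a_\ell L_\ell$, where, evaluating at $R$,

$$a_\ell=\frac{\Theta_\ell J_\ell-RJ_\ell'}{\Theta_\ell L_\ell-RL_\ell'},\qquad\Theta_\ell=\frac{R\,(J_\ell^b)'}{\delta J_\ell^b}.$$

We have $\Theta_0=-\varpi\beta^2(1+O(\delta))$, and $\Theta_\ell=\ell\delta^{-1}(1+O(\delta))$ for $\ell\ge1$. Hence

$$s/a_0=\beta^{-1}-\varpi^{-1}\beta^{-3}+O(\delta+k^2s^2),\qquad|a_\ell|\le2|R|^{2\ell+1}\quad(\ell\ge1).$$

Expand $u(y_j+r\hat x)=\sum u_{\ell m}Y_{\ell m}(\hat x)$ in orthonormal spherical harmonics. Then

$$Q_j(u,v)=\sum_{\ell,m}\frac{(2\ell+1)\,a_\ell}{J_\ell(r)\big(J_\ell(r)-a_\ell L_\ell(r)\big)}\,u_{\ell m}\overline{v_{\ell m}} .$$

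Let $M_j$ be the sum over $\ell\ge1$. Its coefficients are $O(\phi\ell r)$, and $\sum\ell r|u_{\ell m}|^2\le\|\nabla u\|^2_{L^2(B_j)}$. The coefficients are holomorphic and are real for real $(\beta,\varpi)$, so Cauchy's estimates also give the bound on $\operatorname{Im}M_j$.

The term $\ell=0$ has the stated form, with

$$\sigma\alpha=J_0(r)^2(\beta^{-1}-\varpi^{-1}\beta^{-3})+O(s/d).$$

Since $s/d=\sigma\epsilon^2$, this bounds $\alpha-\alpha_0$. The function $\sigma\alpha$ is real for real $(\beta,\varpi)$. By Cauchy's estimates, near $[\frac12,\frac32]\times\{1\}$ its two partial derivatives are close to $(3-\beta^2)\beta^{-4}$ and $\beta^{-3}$. Their real parts are therefore at least $c>0$. This proves the bound on $\operatorname{Im}\alpha$, and strict monotonicity in $t$ when $\lambda=0$. ∎

From now until Section 5, $\epsilon$ is small and $k\xi,k_b\xi\le C$. Thus

$$\phi\le\epsilon^6,\qquad|\alpha-\alpha_0|\le C\epsilon^2,\qquad|\alpha|\le C,\qquad|\alpha(t+i\eta)|\asymp|t|+\eta .\tag{2.3}$$

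For a *box* $b\in\mathbb Z^3$, set

$$I_b=\{j:\ y_j/\xi\in b+[0,1)^3\},\qquad \Omega_b=\bigcup_{j\in I_b}C_j,\qquad b^*=B(\xi b,2\xi).$$

Note that $|I_b|\le C\epsilon^{-3}$. Define

$$U_b(z;u,v)=\sum_{j\in I_b}Q_j(z_j;u,v)-V\int_{\Omega_b}u\bar v .$$

Let $\|U_b\|$ be the norm of this form relative to $\int_{b^*}(|\nabla u|^2+\Lambda|u|^2)$. Call $b$ *atypical* if $\|U_b\|>\epsilon^{1/8}$ when $z_j=t_j+i\eta$ for all $j\in I_b$.

Given a constant $C_1$, let $p^\sharp$ be the probability density on $[-\frac12,\frac12]$ proportional to $p+C_1\eta^2$.

**Lemma 2.** *If the $t_j$ are independent with density $p$ or $p^\sharp$, then $\mathbb P(b\text{ is atypical})\le C\exp(-c\epsilon^{-1/12})$.*

*Proof.* Rescale so that $\xi=1$ and $d=\epsilon$. Let $\Pi_j\ge0$ be the rank-one operator on $H^1(b^*)$ with form $d^3\langle u\rangle_j\overline{\langle v\rangle_j}$. By (2.1) and $H^1\subset L^6$, we have $\|\Pi_j\|\le C\epsilon^2$. By (2.1) again, $\sum\Pi_j$ differs from the form $\int_{\Omega_b}u\bar v$ by $O(\epsilon)$.

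Put $V_j=4\pi/\alpha(t_j+i\eta)$. By (2.3), $|V_j|\le C/\eta$ and $\mathbb E|V_j|^2\le C/\eta$. Also

$$|\mathbb EV_j-V|\le C(\epsilon^2/\eta+\eta)\le C\epsilon^{1/3}.$$

Indeed, replacing $\alpha$ by $\alpha_0$ costs $C\epsilon^2\int(t^2+\eta^2)^{-1}dt$. Replacing $p^\sharp$ by $p$ costs $O(\eta)$. So does replacing $i\eta$ by $i0$, because $p\in C^2$.

It remains to bound $\sum(V_j-\mathbb EV_j)\Pi_j$. We use the matrix Bernstein inequality [16]: if $X_j$ are independent centred Hermitian $D\times D$ matrices with $\|X_j\|\le L$ and $\|\sum\mathbb EX_j^2\|\le v$, then

$$\mathbb P\Big(\Big\|\sum X_j\Big\|\ge x\Big)\le2D\exp\Big(-\frac{x^2}{2v+2Lx/3}\Big).$$

Apply it to the real and imaginary parts of $V_j-\mathbb EV_j$, on the span of the ranges of the $\Pi_j$. Here $D\le C\epsilon^{-3}$ and $L,v\le C\epsilon^2/\eta=C\epsilon^{1/3}$. Take $x=\epsilon^{1/8}/4$. ∎

## 3. Proof of Theorem 1

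Rescale so that $\xi=1$. Then $\kappa,\mu\asymp1$. Fix $q<q'<q''<1$, and choose $r/d$ so that $q'\operatorname{Lip}P\le q''$. Small constants $c_1,\nu\in(0,1)$ will be chosen next, and $\epsilon_0$ last. Throughout, $0<\lambda\le s/d$.

### 3.1 A resolvent bound for every configuration

Let $X\subset\mathbb Z^3$, $I=\bigcup_{b\in X}I_b$ and $\zeta\in[0,1]^X$. Call $z=(t_j+ih_j)_{j\in I}$ *admissible* if

$$|t_j|\le\tfrac12,\qquad0\le h_j\le\eta,\qquad h_j\le h_i\,e^{\nu|y_i-y_j|}\quad(i,j\in I).$$

We interpolate between Foldy's medium and the bubbles with the form

$$\mathfrak a(u,v)=\int\big(\nabla u\cdot\nabla\bar v-(K^2+i\lambda k^2)u\bar v\big)+\sum_{b\in X}\zeta_bU_b(z;u,v).$$

Call $b\in X$ *bad* if $\|U_b(z)\|>\epsilon^{1/8}$. Define

$$\theta(x)=\min\Big\{\mu,\ \inf_{b\text{ bad},\ j\in I_b}c_1(h_j+\lambda)e^{\nu|x-y_j|}\Big\}.$$

Then $\log\theta$ is $\nu$-Lipschitz. By admissibility,

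$$\theta(y_j)\ge c_1(h_j+\lambda)\quad\text{for all }j\in I,\text{ with equality in bad boxes}.\tag{3.1}$$

Let $d_\theta$ be the distance defined by the length element $\theta(x)|dx|$.

**Lemma 3.** *For admissible $z$, the form $\mathfrak a$ has an inverse $\mathsf G:H^{-1}\to H^1$, of norm at most $C/\inf\theta$. If $f$ is a functional of norm one on $H^1(b^*)$, then for all $b'\in\mathbb Z^3$,*

$$\|\mathsf Gf\|_{H^1(b'^*)}\le C\big(\theta(b)\theta(b')\big)^{-1/2}e^{-q'd_\theta(b,b')}.$$

*Proof.* Put $\vartheta=\theta\circ P$ and $\theta_j=\theta(y_j)$, and set $\zeta_b=0$ for $b\notin X$. Define

$$W_b=\operatorname{Re}\Big[-K^2\int_{\Omega_b}(\vartheta+i\kappa)|v|^2+\zeta_bU_b\big(v,(\vartheta-i\kappa)v\big)\Big].$$

We claim that

$$W_b\ge|K|^2\int_{\Omega_b}\vartheta|v|^2-C\epsilon^{1/8}\theta(b)\|v\|^2_{H^1(b^*)}.\tag{3.2}$$

Since $W_b$ is affine in $\zeta_b$, we need only check $\zeta_b=0$ and $\zeta_b=1$. For $\zeta_b=0$, use

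$$\operatorname{Re}[-(\vartheta+i\kappa)K^2]=\vartheta|K|^2+2\kappa^2(\mu-\vartheta).$$

For $\zeta_b=1$, we have

$$W_b=\sum_{j\in I_b}\operatorname{Re}\big[(\theta_j+i\kappa)Q_j(v,v)\big]-k^2\int_{\Omega_b}\vartheta|v|^2 .$$

*Suppose $b$ is not bad.* Split the multiplier as

$$\vartheta+i\kappa=(1+i\kappa/\mu)\vartheta+i\kappa(1-\vartheta/\mu).$$

The first part contributes $|K|^2\int_{\Omega_b}\vartheta|v|^2+O(|U_b(v,\vartheta v)|)$. The second contributes

$$-\kappa\sum_{j\in I_b}(1-\theta_j/\mu)\operatorname{Im}Q_j(v,v)\ge-C\epsilon^6\sum_{j\in I_b}(h_j+\lambda)\|\nabla v\|^2_{L^2(B_j)} .$$

With (3.1), this gives (3.2).

*Suppose $b$ is bad.* If $c_1$ is small, Lemma 1, (2.3) and (3.1) give

$$\operatorname{Re}\frac{\theta_j+i\kappa}{\alpha(z_j)}=\frac{\theta_j\operatorname{Re}\alpha+\kappa\operatorname{Im}\alpha}{|\alpha|^2}\ge\frac c{c_1}\,\theta_j,$$

with $c$ independent of $c_1$. Decrease $c_1$ if necessary. By (2.1), the monopoles then contribute at least

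$$(|K|^2+k^2)\int_{\Omega_b}\vartheta|v|^2-C\epsilon^2\theta(b)\|\nabla v\|^2_{L^2(b^*)}.$$

The $M_j$ contribute $O(\epsilon^6\theta(b)\|\nabla v\|^2_{L^2(b^*)})$. This proves (3.2).

Now let $\psi$ be bounded and real, with local Lipschitz constant at most $q'\theta$. Put $\Psi=\psi\circ P$, so that $|\nabla\Psi|\le q''\vartheta$. Consider $\mathfrak a(e^{-\Psi}v,e^\Psi(\vartheta-i\kappa)v)$. The exponentials cancel in every term except the gradient term. The integrand of that term has real part

$$\vartheta\big(|\nabla v|^2-|\nabla\Psi|^2|v|^2\big)-2\kappa\nabla\Psi\cdot\operatorname{Im}(\bar v\nabla v)+O\big(\nu\vartheta(|\nabla v|^2+|v|^2)\big).$$

Since $\vartheta\le\mu$, the first two terms together are at least $\vartheta[(1-q'')|\nabla v|^2-q''|K|^2|v|^2]$. The term containing $i\lambda k^2$ contributes nonnegatively. Sum (3.2) over $b$, and take $\nu$ and then $\epsilon_0$ small. We obtain

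$$\operatorname{Re}\mathfrak a\big(e^{-\Psi}v,e^\Psi(\vartheta-i\kappa)v\big)\ge c\int\vartheta\,(|\nabla v|^2+|v|^2).$$

Multiplication by $\vartheta-i\kappa$ is an automorphism of $H^1$. So the case $\psi=0$ and the Lax–Milgram lemma give the inverse and its norm.

Finally take $\psi=q'\min\{d_\theta(\cdot,b),d_\theta(b',b)\}$ and $v=e^\Psi\mathsf Gf$. Then

$$\theta(b)\|v\|^2_{H^1(b^*)}+\theta(b')\|v\|^2_{H^1(b'^*)}\le C\|v\|_{H^1(b^*)},$$

which gives the decay estimate. ∎

### 3.2 Moving the contours inside the admissible set

Choose a smooth $\chi$ with $0\le\chi\le1$, equal to $1$ on $[0,\frac12]$ and to $0$ on $[1,\infty)$. For $0\le h\le\eta$, set

$$\tilde p(t,h)=\sum_{m\ge0}p^{(m)}(t)\frac{(ih)^m}{m!}\,\chi(2C_pm^{1/7}h),\qquad\gamma=i\partial_t\tilde p-\partial_h\tilde p .$$

Both functions vanish for $|t|\ge\frac12$. In $\gamma$, all terms cancel except those with $m\asymp h^{-7}$. By (1.2), each of these is $O(m^C2^{-m})$.

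Also $\tilde p=p+ihp'+O(h^2)$. Since $p\ge0$, we have $p'^2\le2\|p''\|_\infty\,p$, so $|p+ihp'|\le p+Ch^2$. Therefore

$$|\tilde p(t,h)|\le p(t)+C_1\eta^2,\qquad|\gamma(t,h)|\le C\exp(-ch^{-7}).\tag{3.3}$$

We now raise all contours together. A contour may stop at height $\tau$, with weight $\gamma$, and the others then stop when admissibility requires it.

To state this precisely, let $I$ be finite. For $Z\subset I$, let $T_Z$ be the set of $\tau\in(0,\eta)^Z$ with $\tau_j\le\tau_ie^{\nu|y_i-y_j|}$ for all $i,j\in Z$. For $\tau\in T_Z$, put

$$h_j=\min\Big\{\eta,\ \min_{i\in Z}\tau_ie^{\nu|y_i-y_j|}\Big\}\qquad(j\in I).\tag{3.4}$$

These heights are admissible, and $h_i=\tau_i$ for $i\in Z$.

**Lemma 4.** *If $F$ is holomorphic near the admissible set, then*

$$\mathbb EF(t)=\sum_{Z\subset I}\int_{T_Z}d\tau\int dt\ F(t+ih)\prod_{i\in Z}\gamma(t_i,\tau_i)\prod_{j\notin Z}\tilde p(t_j,h_j).\tag{3.5}$$

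*Proof.* For $\max\tau\le a\le\eta$, let $\Phi_Z(a,\tau)$ be the inner integral with $a$ in place of $\eta$ in (3.4). We use the convention $\max\emptyset=0$. In one variable, integration by parts gives

$$\partial_h\int\tilde p(t,h)F(t+ih)\,dt=-\int\gamma(t,h)F(t+ih)\,dt .$$

For $j\notin Z$ and almost every $a$, the height $h_j$ moves with $a$ exactly when $(\tau,a)\in T_{Z\cup\{j\}}$. Hence

$$\Phi_Z(\eta,\tau)=\Phi_Z(\max\tau,\tau)-\sum_{j\notin Z}\int_{\max\tau}^\eta1_{T_{Z\cup\{j\}}}(\tau,a)\,\Phi_{Z\cup\{j\}}\big(a,(\tau,a)\big)\,da .$$

Integrate in $\tau$ and sum over $Z$. The subtracted terms add up to $\sum_{Z\ne\emptyset}\int_{T_Z}\Phi_Z(\max\tau,\tau)\,d\tau$, split according to which coordinate is largest. Only $\Phi_\emptyset(0)=\mathbb EF$ remains. ∎

### 3.3 The expansion

Normalize $\|f\|_2=\|g\|_2=1$. First take real $z=t$, and put $\zeta=1$ on a finite set $Y$ of boxes and $\zeta=0$ elsewhere. Call the inverse $\mathsf G_Y$.

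As $Y\uparrow\mathbb Z^3$, the forms converge strongly and $\|\mathsf G_Y\|\le C/\lambda$. By Lemma 1(a), $\mathbb E\langle\mathsf G_Yf,g\rangle\to\mathbb E\langle G_\lambda f,g\rangle$.

The fundamental theorem of calculus in each $\zeta_b$ gives

$$\mathsf G_Y=\mathsf G_\emptyset+\sum_{m\ge1}(-1)^m\sum_{\substack{b_1,\dots,b_m\in Y\\ \text{distinct}}}\int_{[0,1]^m}\mathsf GU_{b_m}\mathsf G\cdots U_{b_1}\mathsf G\ d\zeta .\tag{3.6}$$

In each term, $\mathsf G$ is the inverse from Lemma 3 for $X=\{b_1,\dots,b_m\}$. That term therefore depends on at most $Cm\epsilon^{-3}$ radii.

Choose lattice points $b_0$ and $b_{m+1}$ within distance $1$ of $x$ and $y$. Put $F(z)=\langle\mathsf GU_{b_m}\cdots U_{b_1}\mathsf Gf,g\rangle$. We claim that, uniformly in $\lambda$ and $\zeta$,

$$|\mathbb EF|\le C^{m+1}\mathcal B,\qquad\mathcal B:=\epsilon^{m/8}e^{-q\mu|x-y|}\prod_{l=0}^m(1+|b_l-b_{l+1}|)^{-4}.\tag{3.7}$$

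By Lemma 3, $F$ is holomorphic near the admissible set, so Lemma 4 applies. Fix $Z,\tau,t$ in (3.5).

**Step 1: a product bound.** In a bad box, $\|U_b\|\le C/\theta(b)$ and $\theta(b)\le C\eta$, by Lemma 1 and (3.1). So $\|U_b\|\le C\epsilon^{1/8}\theta(b)^{-2}$ for every $b\in X$. Lemma 3 gives

$$|F(t+ih)|\le C^{m+1}\epsilon^{m/8}\prod_{l=0}^{m+1}\theta(b_l)^{-3}\prod_{l=0}^me^{-q'd_\theta(b_l,b_{l+1})}.\tag{3.8}$$

**Step 2: defects.** We define two kinds of *defect*, each with a position $x_*$, a height $\tau_*$ and a *shadow*.

- Each $i\in Z$ is a defect at $y_i$, with height $\tau_i$ and shadow $B(y_i,\tau_i^{-2})$.
- Each atypical $b\in X$ is a defect at $b$, with height $\eta$ and shadow $B(b,\log^2\epsilon)$.

A bad box is either atypical or contains an index with $h_j<\eta$. By (3.4) and admissibility,

$$\theta(x')\ge\min\Big\{\mu,\ c\min_{\text{defects}}\tau_*e^{\nu|x'-x_*|}\Big\}.$$

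Thus $\theta=\mu$ outside the *cores* $B(x_*,C\log(1/\tau_*))$. Projecting any path onto the line through its endpoints gives

$$\sum_{l=0}^md_\theta(b_l,b_{l+1})\ge d_\theta(b_0,b_{m+1})\ge\mu|b_0-b_{m+1}|-C\sum_{\text{defects}}\log(1/\tau_*).\tag{3.9}$$

**Step 3: summability of each step.** Let $\tau(b)$ be the minimum of $\eta$ and the heights of the defects whose shadows contain $b$. If $x'$ lies in the core of some $i\in Z$ whose shadow misses $b$, then $|x'-b|\ge\tau_i^{-2}/2$. Consequently

$$\theta(x')\ge c\min\{\tau(b),|x'-b|^{-1/2}\},\qquad d_\theta(b,b')\ge c\,\tau(b)|b-b'|^{1/2}\quad(b'\in\mathbb Z^3).$$

If $b$ lies in no shadow, then also $d_\theta(b,b')\ge\mu\min\{|b-b'|,\frac12\log^2\epsilon\}$.

Set $\Gamma_b=\tau(b)^{-11}$ if $b$ lies in a shadow, and $\Gamma_b=1$ otherwise. Then

$$\theta(b)^{-3}e^{-(q'-q)d_\theta(b,b')}\le C\,\Gamma_b\,(1+|b-b'|)^{-4}.\tag{3.10}$$

For shadowed $b$, this follows from $e^{-a}\le Ca^{-8}$. For unshadowed $b$ it is immediate when $|b-b'|\le\frac12\log^2\epsilon$. Otherwise, average the two lower bounds for $d_\theta$ and use $\eta^{-8}e^{-c\log^2\epsilon}\le C$.

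Each lattice point occurs at most three times among $b_0,\dots,b_{m+1}$. Counting the lattice points in each shadow, we obtain from (3.8)–(3.10)

$$|F(t+ih)|\le C^{m+1}\mathcal B\prod_{b\in X\text{ atypical}}e^{C|\log\epsilon|^7}\ \prod_{i\in Z}e^{C\tau_i^{-6}\log(1/\tau_i)} .$$

**Step 4: integration.** By (3.3), the modulus of the measure in (3.5) is at most

$$(1+C\eta^2)^{|I|}\prod_{j\in I}p^\sharp(t_j)\,dt_j\ \prod_{i\in Z}C\eta^{-2}e^{-c\tau_i^{-7}}d\tau_i .$$

Under $\prod p^\sharp$, different boxes are atypical independently. Enlarge $T_Z$ to $(0,\eta)^Z$ and use Lemma 2. Then $|\mathbb EF|/(C^{m+1}\mathcal B)$ is at most

$$(1+C\eta^2)^{|I|}\Big(1+Ce^{C|\log\epsilon|^7-c\epsilon^{-1/12}}\Big)^m\Big(1+\frac C{\eta^2}\int_0^\eta e^{C\tau^{-6}\log(1/\tau)-c\tau^{-7}}d\tau\Big)^{|I|}.$$

Since $|I|\le Cm\epsilon^{-3}$ and $\eta^2\epsilon^{-3}=\epsilon^{1/3}$, this is at most $2^m$ for small $\epsilon$. This proves (3.7).

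**Step 5: conclusion.** The function $(1+|b|)^{-4}$ is summable on $\mathbb Z^3$. So the expectation of (3.6), paired with $f$ and $g$, converges absolutely, uniformly in $Y$ and $\lambda$. The terms with $m\ge1$ contribute at most

$$Ce^{-q\mu|x-y|}\sum_{m\ge1}(C\epsilon^{1/8})^m .$$

It remains to let $\lambda\downarrow0$. Clearly $\mathsf G_\emptyset\to G_F$. In (3.5) all heights are positive, so $F(t+ih)$ converges pointwise. By Lemmas 1 and 3 it is bounded by $(C/\min_jh_j)^{2m+1}$, which is integrable by (3.3). Each term of the expansion therefore has a limit, and so does the sum. Undoing the scaling gives the factor $\xi^2$. ∎

## 4. Proof of Theorem 2

We return to the original units and set $\lambda=0$ and $r=c_0d/2$. Write $Q=\sum_jQ_j$. Subscripts $\Omega$ and $\partial\Omega$ denote $L^2$ norms on those sets.

### 4.1 Basic estimates

Let $u$ solve (2.2) with $f=0$, incoming amplitude $g$, and possibly complex $z$. Denote its outgoing amplitude by $S(z)g$. This scattering problem is Fredholm of index zero, because $Q$ is a finite-rank form plus a form of small norm.

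We use two standard facts about the exterior Dirichlet problem. For a fixed ball $O$ and any $a>0$,

$$\int_{O\cap\{0<\operatorname{dist}(\cdot,\Omega)<a\}}|u|^2\le C\min(a,1)\big(\|g\|^2+\|u\|_{\partial\Omega}^2\big),\qquad\|S(z)g-S_Dg\|\le C\|u\|_{L^1(\partial\Omega)}.\tag{4.1}$$

For the first, subtract the sound-soft solution, represent the difference as a combined layer potential [7], and apply Schur's test on parallel surfaces. The second is Green's formula against the sound-soft solutions for incident plane waves.

Put $\mathcal E(v)=\|\nabla v\|_{L^2(\mathbb R^3)}^2+\Lambda\|v\|_\Omega^2$. Since $\xi\le\Lambda_0^{-1/2}$, the trace inequality gives

$$\|v\|^2_{\partial\Omega}\le C\|v\|_\Omega\|v\|_{H^1(\Omega)}\le C\xi\,\mathcal E(v).\tag{4.2}$$

Similarly, $\Lambda\int_{\operatorname{dist}(\cdot,\Omega)<4\xi}|v|^2\le C\mathcal E(v)$. So, at $z_j=t_j+i\eta$,

$$\sum_{b\text{ not atypical}}|U_b(u,v)|\le C\epsilon^{1/8}\mathcal E(u)^{1/2}\mathcal E(v)^{1/2}.\tag{4.3}$$

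Green's formula gives the flux identity

$$k\|S(z)g\|^2-\operatorname{Im}Q(u,u)=k\|g\|^2.\tag{4.4}$$

Let $\chi$ be real, Lipschitz, compactly supported and constant on each $B_j$. Testing (2.2) with $\chi^2u$ gives, for $v=\chi u$,

$$\big|\,\|\nabla v\|^2+Q(v,v)\big|\le k^2\|v\|^2+\|u\nabla\chi\|^2+2\|\nabla v\|\|u\nabla\chi\|.\tag{4.5}$$

Fix a cutoff $\chi_0$ equal to $1$ within distance $4\Lambda_0^{-1/2}$ of $\Omega$. For $v=\chi_0u$, (4.5), (4.1) and the first inequality of (4.2) give

$$\|\nabla v\|^2\le C\big(|Q(v,v)|+\|v\|_\Omega^2+\|g\|^2\big).\tag{4.6}$$

These facts also hold for $u_F$, with $V\int_\Omega u\bar v$ in place of $Q$. Then (4.4) bounds $\Lambda\|u_F\|^2_\Omega$, and (4.6), (4.2) and (4.1) give

$$\mathcal E(\chi_0u_F)\le C\|g\|^2,\qquad\|S_F-S_D\|\le C\xi^{1/2}.\tag{4.7}$$

### 4.2 Shifting the radii

Let $w$ be either the constant $1$ or $w(x)=\exp(-\nu\operatorname{dist}(Px,\Omega^c)/\xi)$, where $\nu>0$ is a small constant. For $0<h\le\eta$, take $z_j=t_j+ih\,w(y_j)$ and write $S_h=S(z)$. Put

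$$v=\chi_0w^{1/2}u,\qquad\mathcal D=\Lambda d^3\sum_j\frac{|\langle v\rangle_j|^2}{|\alpha(z_j)|^2}.$$

**Lemma 5.** *The shifted problem is uniquely solvable for every $t$, and*

$$\|S_hg\|^2+h\mathcal D+h\mathcal E(v)\le C\|g\|^2,\qquad\|\mathbb ES_h-\mathbb ES\|\le Ch\Big(\sum_jw(y_j)^2\Big)^{1/2}.$$

*Proof.* By (2.1), (2.3) and Lemma 1,

$$\Lambda\|v\|_\Omega^2+|Q(v,v)|\le C\mathcal D+C\epsilon^2\|\nabla v\|^2.$$

Inequality (4.6) holds for the present $v$ with an extra term $C\Lambda\|v\|_\Omega^2$, which comes from $\nabla w$. Hence $\mathcal E(v)\le C(\mathcal D+\|g\|^2)$. By (4.4) and Lemma 1,

$$k\|S_hg\|^2+ch\mathcal D\le k\|g\|^2+C\epsilon^6h\,\mathcal E(v).$$

Together these give the first estimate. Taking $g=0$ gives uniqueness, and hence existence.

Now $S(z)$ is holomorphic near the points in question. Integration by parts in $t$ gives

$$\frac d{dh}\mathbb ES_h=-i\,\mathbb E\Big[S_h\sum_jw(y_j)\frac{p'(t_j)}{p(t_j)}\Big].$$

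The variables $p'(t_j)/p(t_j)$ are independent and centred. They have finite variance because $p'^2\le Cp$. So the derivative has norm at most $C(\sum w(y_j)^2)^{1/2}$.

Finally, $S_h\to S$ almost surely as $h\downarrow0$, by Lemma 1(a) and unique solvability of the physical scattering problem. Dominated convergence completes the proof. ∎

In the rest of this section, $\|g\|=1$.

### 4.3 Proof of (1.3) when $\xi\ge\epsilon^{1/12}$

Take $w=1$ and $h=\eta$. There are $O(\epsilon^{-3}\xi^{-3})$ bubbles, so

$$\|\mathbb ES_\eta-\mathbb ES\|\le C\epsilon^{1/6}\xi^{-3/2}\le C\epsilon^{1/24}.$$

By Lemma 2, with probability $1-O(\epsilon)$ no box is atypical. On this event, (4.3), (4.4) and (4.6) give $\mathcal E(\chi_0u)\le C$, just as for $u_F$.

Let $u_F'$ be Foldy's field with incoming amplitude $g'$. Green's formula, applied without complex conjugation, gives

$$2ik\int_{\mathbb S^2}g'\,(S_\eta-S_F)g=\sum_bU_b\big(u,\overline{u_F'}\big).$$

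By (4.3) and (4.7), $\|S_\eta-S_F\|\le C\epsilon^{1/8}$ on this event. Off the event, $S_\eta$ is bounded by Lemma 5. This proves (1.3) in the present case.

### 4.4 Proof of (1.3) when $\xi<\epsilon^{1/12}$

Take the decaying weight $w$ and $h=\xi\epsilon^{19/12}\le\eta$. Since $\sum w(y_j)^2\le C\xi/d^3=C\epsilon^{-3}\xi^{-2}$, Lemma 5 and (4.2) give

$$\|\mathbb ES_h-\mathbb ES\|\le C\epsilon^{1/12},\qquad\|u\|^2_{\partial\Omega}\le C\xi/h=C\epsilon^{-19/12}.\tag{4.8}$$

By (4.7), it suffices to prove that $\mathbb E\|S_h-S_D\|\le C\epsilon^{1/24}$.

Let $\mathcal A$ be the union of the sets $\Omega_b$ with $b$ atypical. Put

$$\chi_1(x)=\min\{1,\ \eta\operatorname{dist}(Px,\mathcal A)/\xi\},\qquad v_1=\chi_1v,$$

with $\chi_1=1$ if $\mathcal A$ is empty. By (2.3),

$$\Big|\frac1{\alpha(z_j)}-\frac1{\alpha(t_j+i\eta)}\Big|\le\frac{C\eta}{|\alpha(z_j)|^2}.$$

Since $v_1$ vanishes on $\mathcal A$, (4.3) yields

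$$\big|Q(v_1,v_1)-V\|v_1\|_\Omega^2\big|\le C\eta\mathcal D+C\epsilon^{1/8}\mathcal E(v_1).$$

Moreover $\big|\,\|\nabla v_1\|^2+V\|v_1\|^2_\Omega\big|\ge c\,\mathcal E(v_1)$, because $V/\Lambda$ lies in a compact subset of the open lower half-plane. Apply (4.5) with $\chi=\chi_0w^{1/2}\chi_1$, and use $\mathcal D\le C/h$. This gives

$$\mathcal E(v_1)\le C\big(\eta/h+\|v_1\|^2+\|u\nabla\chi\|^2\big).$$

We estimate the last two terms piece by piece.

- The term $\|v_1\|_\Omega^2$ and the contribution of $\nabla w$ are at most $C(\xi^2+\nu^2)\mathcal E(v_1)$. They are absorbed once $\nu$ is small.
- Inside $\Omega$, $\nabla\chi_1$ contributes at most $C\eta^2\mathcal E(v)\le C\eta/h$.
- Outside $\Omega$, $\nabla\chi_1$ is supported within distance $\xi/\eta$ of $\Omega$. By (4.1) and (4.8), it contributes at most $C(\eta/\xi)(\xi/h)=C\eta/h$.
- The remaining exterior terms are at most $C(1+\|u\|^2_{\partial\Omega})$.

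Since $\xi\eta/h=\epsilon^{1/12}$, (4.2) gives

$$\|\chi_1u\|^2_{\partial\Omega}\le C\epsilon^{1/12}+C\xi\|u\|^2_{\partial\Omega}.\tag{4.9}$$

*Suppose $\xi\ge\eta$.* By Lemma 2, $\mathcal A$ is empty with probability $1-O(\epsilon)$. On that event the last term of (4.9) is absorbed, and $\|u\|_{\partial\Omega}\le C\epsilon^{1/24}$.

*Suppose $\xi<\eta$.* By (4.8), the last term of (4.9) is at most $C\eta\xi/h=C\epsilon^{1/12}$. Hence

$$\|u\|_{L^1(\partial\Omega)}\le C\epsilon^{1/24}+C\epsilon^{-1}\,\big|\partial\Omega\cap\{\chi_1<1\}\big|^{1/2}.$$

By Lemma 2, the expected area on the right is at most $C\eta^{-3}\exp(-c\epsilon^{-1/12})$.

These bounds are uniform in $g$. In both cases, (4.1) and Lemma 5 give $\mathbb E\|S_h-S_D\|\le C\epsilon^{1/24}$. This completes the proof of (1.3).

### 4.5 Fluctuations

Since $S$ and $S_D$ are unitary,

$$\mathbb E\|Sg-\mathbb ESg\|^2=1-\|\mathbb ESg\|^2,\qquad\mathbb E\|Sg-S_Dg\|^2=2\operatorname{Re}\langle(S_D-\mathbb ES)g,S_Dg\rangle .$$

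The first identity, (1.3), and (4.4) for $u_F$ give (1.4). The second identity, (1.3) and (4.7) give (1.5). ∎

## 5. Proof of Theorem 3

We may assume that $\Lambda^{-1}$ and $s/\sigma$ are small, since otherwise the estimate is trivial. Then $d^3=s/(\sigma\Lambda)$ is small, and Lemma 1 applies. The estimates (4.1), (4.2), (4.4) and (4.6) did not use smallness of $\epsilon$.

Take all $z_j=z=t+ih$ with $0<h\le h_0$. Define $v=\chi_0u$ and $\mathcal D$ as before, and put $\varrho=1+\epsilon^2$. Then

$$|\alpha|\le C\varrho,\qquad\sigma\varrho\le2,\qquad\varrho/\Lambda=\Lambda^{-1}+d^2\ll1 .$$

By (2.1) and Lemma 1,

$$\|v\|^2_\Omega\le C\frac\varrho\Lambda\big(\varrho\mathcal D+\|\nabla v\|^2\big),\qquad|Q(v,v)|\le C\varrho\mathcal D+C\phi\|\nabla v\|^2 .$$

So (4.6) gives $\|\nabla v\|^2\le C(\varrho\mathcal D+\|g\|^2)$. The flux identity gives

$$k\|S(z)g\|^2+ch\mathcal D\le k\|g\|^2+C\phi\sigma h\big(\varrho\mathcal D+\|g\|^2\big).$$

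For small $\phi_0$, it follows that $\|S(z)g\|^2+h\mathcal D\le C\|g\|^2$. The problem is therefore uniquely solvable, and $S(z)$ is bounded and holomorphic.

Now let $\|g\|=1$. Using (4.1), (4.2) and $\epsilon^3\xi=s/\sigma$, we get

$$\|S(z)g-S_Dg\|^2\le C\|v\|_\Omega\|v\|_{H^1(\Omega)}\le C\Big(\frac\varrho\Lambda\Big)^{1/2}\frac\varrho h\le\frac Ch\Big(\xi+\frac s\sigma\Big).\tag{5.1}$$

The function $\varphi(z)=\langle(S_D-S(z))g,S_Dg\rangle$ is bounded and holomorphic. By Lemma 1(a), it tends to its physical value as $h\downarrow0$, for all but at most one $t$.

Apply Cauchy's theorem on the rectangle $[-\frac12,\frac12]+i[0,h_0]$, and use (5.1) on the three sides off the real axis. Since $h^{-1/2}$ is integrable,

$$\Big|\int_{-1/2}^{1/2}\varphi(t)\,dt\Big|\le C(\xi+s/\sigma)^{1/2}.$$

By unitarity, $\|S(t)g-S_Dg\|^2=2\operatorname{Re}\varphi(t)$, and the theorem follows. ∎
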